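\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{prob}{Problem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Periodic billiard trajectories of arbitrary length]{Periodic billiard trajectories of arbitrary length in smooth convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth convex body in $\mathbb R^d$, $d\ge 3$, has at least $(d-2)\lceil (n-1)/3\rceil+2$ distinct periodic billiard trajectories with $n$ reflections per period, for every $n\ge 2$. Without genericity assumptions, a bound proportional to $dn$ was known only for prime $n$. As a consequence we prove a conjecture of Farber and Tabachnikov for $d\ge 5$. We also show that the factor $1/3$ disappears on average over the powers of any prime.
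\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $T\subset\mathbb R^d$ is a convex body with $C^\infty$ boundary and $d\ge 3$. The curvature of $\partial T$ is allowed to vanish. We begin by fixing what is counted.

\begin{defn}
A \emph{periodic trajectory of length $n$} is a sequence $(x_1,\ldots,x_n)$ of points of $\partial T$, indexed modulo $n$, such that $x_i\neq x_{i+1}$ and the closed polygon $x_1\ldots x_n$ obeys the reflection law at each vertex. It is \emph{primitive} if it is not a repetition of a shorter one.
\end{defn}

\begin{defn}
$N(n)$ is the number of orbits of the dihedral group $D_n$ on the trajectories of length $n$, and $P(n)$ is the number of those orbits that are primitive.
\end{defn}

Thus $N(n)=\sum_{q\mid n}P(q)$. As in~\cite{ft02}, the repetitions of shorter trajectories are included in $N(n)$.

The planar case goes back to Birkhoff~\cite{bir27}, and the sharp bound $N(2)\ge d$ is due to Kuiper~\cite{kui64}.

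Farber and Tabachnikov~\cite{ft02}, developing the ideas of Babenko~\cite{bab90}, considered odd $n$ and strictly convex bodies of dimension $d\ge 4$. They proved that $N(n)\ge\lfloor\log_2(n-1)\rfloor+d-1$ and conjectured that $N(n)\ge n+d-3$. For generic bodies they obtained $N(n)\ge (d-1)(n-1)$.

For an odd prime $p$, Farber~\cite{far02} proved that $N(p)\ge p$ if $d$ is even and $N(p)\ge (p+1)/2$ if $d$ is odd. Karasev~\cite{kar09} improved this to
\begin{equation}
\label{karasev}
N(p)\ge (d-2)(p-1)+2.
\end{equation}
A Finsler version is proved in~\cite{bhtz20}. Mazzucchelli~\cite{maz11} showed that for each prime $p$ a body with positively curved boundary has infinitely many primitive trajectories whose lengths are powers of $p$.

The proof of~(\ref{karasev}) needs the cyclic group to act freely on the inscribed polygons, which fails for composite length. For such length the best stated bounds we know are the logarithmic one above and those inherited from the prime divisors. This raises the following question.

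\begin{prob}
Is it true that $N(n)\ge (d-2)(n-1)+2$ for all $n\ge 2$?
\end{prob}

Our main result gives this inequality up to a factor of $3$, with no restriction on the length or on the body.

\begin{thm}
\label{main}
For every smooth convex body $T\subset\mathbb R^d$, $d\ge 3$, and every $n\ge 2$,
$$
N(n)\ge (d-2)\left\lceil\frac{n-1}{3}\right\rceil+2.
$$
If $n\equiv 1\pmod 6$, the inequality is strict.
\end{thm}

\begin{cor}
\label{ft-conj}
If $d\ge 5$ and $n\ge 3$ is odd, then $N(n)\ge n+d-3$, as conjectured in~\cite{ft02}.
\end{cor}

\begin{cor}
\label{growth}
$\displaystyle\limsup_{t\to\infty}\ t^{-2}\sum_{n\le t}P(n)\ge\frac{d-2}{\pi^2}$.
\end{cor}

Summing~(\ref{karasev}) over the primes gives only the order $t^2/\log t$.

We do not solve the Problem in full, and for odd primes~(\ref{karasev}) remains stronger than Theorem~\ref{main}. We can remove the factor $3$ in two situations. In the first, the trajectories are not too degenerate. The \emph{nullity} of a trajectory is the dimension of the kernel of the Hessian of the perimeter at it.

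\begin{thm}
\label{nullity}
Let $n\ge 2$ and $2\le\nu\le d$. If all trajectories of length $n$ have nullity at most $\nu$, then $N(n)\ge (d-\nu)(n-2)+d$. For $\nu=2$ this is the bound $(d-2)(n-1)+2$.
\end{thm}

In the second, the body is arbitrary and we average over the powers of a prime. We denote Euler's function by $\varphi$.

\begin{thm}
\label{powers}
For every smooth convex body $T\subset\mathbb R^d$, $d\ge 3$, every prime $p$ and every $s\ge 1$,
$$
\frac1s\sum_{i=1}^s\frac{P(p^i)}{\varphi(p^i)}\ge d-2.
$$
\end{thm}

For $s=1$ this is~(\ref{karasev}) without the summand $2$. For growing $s$ it is a quantitative form of Mazzucchelli's existence result: if all $P(p^i)$ are finite, then $\limsup_i P(p^i)/\varphi(p^i)\ge d-2$.

To prove Theorem~\ref{main} we replace the cyclic group by a single reflection, which acts freely for every $n$. The cohomology of the quotient contains $n-1$ chains of classes, and each chain gives $d-1$ critical values. A cup-length estimate cannot add these numbers. We add them for every third chain, because an isolated trajectory contributes to cohomology only in a short range of degrees.

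Several ingredients are borrowed. The use of the round sphere as a model comes from~\cite{bab90,ft02}, and a free reflection is used in~\cite{far02} for trajectories with a fixed base point. The bound on the range of degrees combines~\cite{gm69} with a nullity estimate from~\cite{maz11}. Such bounds are commonly used together with Lyusternik--Schnirelmann theory for closed geodesics and Reeb orbits, see e.g.~\cite{gg20}.

\section{Euler classes of $Z_n$-representations}

This section is needed only for Theorem~\ref{powers}. Let $g$ generate the cyclic group $G=Z_n$ and put $\zeta=\exp(2\pi\sqrt{-1}/n)$. Denote by $L^h$ the complex line on which $g$ acts as $\zeta^h$.

\begin{defn}
For $A=\bigoplus_j L^{h_j}$ put $e(A)=\prod_j(1-\zeta^{h_j})\in\mathbb Z[\zeta]$.
\end{defn}

The next lemma is the usual $K$-theoretic form of the Borsuk--Ulam theorem, see~\cite{at69}. For refinements in the case of cyclic $p$-groups see~\cite{cra22}.

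\begin{lem}
\label{bu}
If there is a $G$-equivariant map $S(A)\to S(B)$ between the unit spheres of complex representations, then $e(A)$ divides $e(B)$ in $\mathbb Z[\zeta]$.
\end{lem}

\begin{proof}
By the equivariant Thom isomorphism~\cite{seg68}, the kernel of the map $R(G)\to K_G(S(A))$ is generated by $\prod_j(1-L^{h_j})$. The corresponding element for $B$ vanishes on $S(B)$, hence also on $S(A)$, so it belongs to this kernel. Now evaluate the characters at $g$.
\end{proof}

\section{Lyusternik--Schnirelmann theory}

From now on cohomology has coefficients in $Z_2$. In this section $f$ is a smooth function on a manifold $Y$. We assume that it is proper, bounded from below, and has finitely many critical points. Put $Y_c=\{f\le c\}$.

\begin{defn}
\emph{The critical groups} of a critical point $x$ with $f(x)=c$ are $C^q(x)=H^q(Y_c\cap U,\,Y_c\cap U\setminus\{x\})$, where $U$ is a small ball around $x$.
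\end{defn}

We use the following consequence of the Gromoll--Meyer shifting theorem, see~\cite{gm69} and~\cite[Chapter~8]{mw89}.

\begin{lem}
\label{window}
Let $x$ have Morse index $\iota$ and nullity $\nu$. Then either $C^*(x)$ is concentrated in one degree, or $C^q(x)=0$ unless $\iota<q<\iota+\nu$. If $x$ is a local minimum, then $C^q(x)=0$ for $q>0$.
\end{lem}

In particular, two different degrees in which $C^*(x)$ is nonzero differ by at most $\nu-2$.

For a nonzero class $\alpha\in H^q(Y)$ put $c(\alpha)=\inf\{c:\alpha|_{Y_c}\neq0\}$. This number is finite, since $Y_c$ is empty for small $c$ and is a deformation retract of $Y$ for large $c$. The next two lemmas are standard, and we include the short proofs.

\begin{lem}
\label{ls}
There is a critical point $x$ with $f(x)=c(\alpha)$ and $C^q(x)\neq0$. If $w\in H^1(Y)$ and $\alpha w\neq0$, then $c(\alpha w)>c(\alpha)$.
\end{lem}

\begin{proof}
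Let $c=c(\alpha)$ and let $\delta>0$ be small. The deformation lemmas and excision give
$$
H^*(Y_{c+\delta},Y_{c-\delta})\cong\bigoplus_x C^*(x),
$$
where $x$ runs over the critical points on the level $c$. This isomorphism is composed of restriction maps and their inverses, so it commutes with multiplication by $w$. The class $w$ vanishes on every ball, so this multiplication is zero.

The class $\alpha$ is nonzero on $Y_{c+\delta}$ and zero on $Y_{c-\delta}$. Hence its restriction to $Y_{c+\delta}$ comes from a nonzero relative class $\gamma$ of degree $q$, which proves the first claim. Since $\gamma w=0$, the class $\alpha w$ vanishes on $Y_{c+\delta}$.
\end{proof}

\begin{lem}
\label{join}
Let a finite group $G$ act smoothly on $Y$ and preserve $f$. Suppose the critical set is partitioned into invariant subsets $O_1,\ldots,O_N$, with $f$ constant on each of them. Then there is an equivariant map from $Y$ to the join $O_1*\dots*O_N$.
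\end{lem}

\begin{proof}
We show by induction on the critical values that each set $\{f<c\}$ maps equivariantly to the join of those $O_j$ that it contains. The gradient flow of an invariant metric carries this property across intervals of regular values, and from a high sublevel to all of $Y$.

Let $c$ be a critical value. Let $U$ be a union of disjoint small invariant balls around the critical points on this level, so that $U$ retracts equivariantly to their centers. For small $\delta$ the deformation lemma gives an equivariant map $\{f<c+\delta\}\to\{f<c-\delta\}\cup U$. An invariant partition of unity combines the maps defined on these two open sets into a map to the join.
\end{proof}

\section{The configuration space}

Put $m=d-2$ and
$$
X=\{(x_1,\ldots,x_n)\in(\partial T)^n : x_i\neq x_{i+1}\text{ for all } i \bmod n\}.
$$
The reflection $\sigma\in D_n$ given by $(\sigma x)_i=x_{1-i}$ acts freely on $X$, because $x_0\neq x_1$. Let $Y=X/\sigma$, and let $w\in H^1(Y)$ be the class of the double covering $X\to Y$.

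\begin{thm}
\label{chains}
Let $0\le k\le n-2$. Put $\delta_k=1$ if $n-k$ is even and $\delta_k=0$ otherwise. Then there is a class $\alpha_k\in H^{km+\delta_k}(Y)$ with $\alpha_kw^m\neq0$.
\end{thm}

The statement is topological, so in the rest of this section $\partial T$ is the unit sphere. We write
$$
\ell_i=|x_{i+1}-x_i|,\qquad u_i=\frac{x_{i+1}-x_i}{\ell_i},\qquad \Psi=-\sum_{i=1}^n\log\ell_i.
$$
The function $\Psi$ is $D_n$-invariant, proper and bounded from below on $X$.

For $1\le r\le n/2$ let $V_r$ be the set of regular polygons
\begin{equation}
\label{regular}
x_i=a\cos\frac{(2i-1)\pi r}{n}+b\sin\frac{(2i-1)\pi r}{n},
\end{equation}
where $a,b$ are orthogonal unit vectors. For $r<n/2$ it is the Stiefel manifold of the frames $(a,b)$, of dimension $2m+1$. For $r=n/2$ it is the sphere $S^{m+1}$ of the vectors $b$. In both cases $\sigma$ changes the sign of $b$.

\begin{lem}
\label{bott}
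$\Psi$ is a Morse--Bott function with critical manifolds $V_r$, which lie on different levels. The index of $V_r$ is $(n-1-2r)m$ for $r<n/2$, and $0$ for $r=n/2$.
\end{lem}

\begin{proof}
A polygon is critical if and only if $u_{i-1}/\ell_{i-1}$ and $u_i/\ell_i$ have the same tangential component at $x_i$, for every $i$. Let $\theta_i\in(0,\pi]$ be the angle between $x_i$ and $x_{i+1}$. At both ends of the edge, the tangential component of $u_i/\ell_i$ has norm $\frac12\cot(\theta_i/2)$ and is directed along the shortest arc from $x_i$ to $x_{i+1}$. So at a critical point all $\theta_i$ have a common value $\theta$, and if $\theta<\pi$ the arcs continue one another. This gives exactly the polygons~(\ref{regular}), with $\theta=2\pi r/n$. The critical value is $-n\log\ell$ with $\ell=2\sin(\pi r/n)$, and it determines $r$.

Let $r<n/2$. Near a point of $V_r$ write
$$
x_i=\left(\sqrt{1-|z_i|^2}\,\exp\bigl(\sqrt{-1}(i\theta+\phi_i)\bigr),\ z_i\right)\in\mathbb C\times\mathbb R^m.
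$$
The quadratic part of $\Psi$ is
$$
\frac1{2\ell^2}\sum_i(\phi_{i+1}-\phi_i)^2+\frac1{\ell^2}\sum_i\left(\langle z_i,z_{i+1}\rangle-|z_i|^2\cos\theta\right).
$$
The first sum is positive semidefinite with a one-dimensional kernel. The second has the eigenvalues $\cos(2\pi j/n)-\cos(2\pi r/n)$ for $0\le j<n$, each $j$ occurring $m$ times. They vanish for $j=r$ and $j=n-r$, and are negative exactly for $r<j<n-r$. So the nullity is $2m+1=\dim V_r$, and the index is as stated.

For $r=n/2$ write $x_i=((-1)^i\sqrt{1-|z_i|^2},z_i)$ with $z_i\in\mathbb R^{m+1}$. The quadratic part is a positive multiple of $\sum|z_i+z_{i+1}|^2$, whose kernel has dimension $m+1$.
\end{proof}

For $r<n/2$ the quotient $V_r/\sigma$ is the projectivized tangent bundle of $S^{m+1}$, and $w$ restricts to the generator on its fiber $\mathbb RP^m$. By the Leray--Hirsch theorem, $H^*(V_r/\sigma)$ has the basis
\begin{equation}
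\label{basis}
1,w,\ldots,w^m,\quad v,vw,\ldots,vw^m,\qquad \deg v=m+1.
\end{equation}
For even $n$ we have $V_{n/2}/\sigma=\mathbb RP^{m+1}$, with cohomology generated by $w$. Therefore the sum of all Betti numbers of all the manifolds $V_r/\sigma$ is
$$
b_n=\begin{cases}(d-1)(n-1)&\text{for odd } n,\\ (d-1)(n-1)+1&\text{for even } n.\end{cases}
$$

Next we show that $\Psi$ is perfect on $Y$. As in~\cite{dui83}, we use the Smith inequality~\cite[Chapter~III]{bre72}: if a finite $2$-group $\Gamma$ acts smoothly on a compact manifold $M$, possibly with boundary, then $\dim H^*(M)\ge\dim H^*(M^\Gamma)$.

\begin{lem}
\label{perfect}
$\dim H^*(Y)\ge b_n$.
\end{lem}

\begin{proof}
Let $e_1,\ldots,e_d$ be the standard basis. Let $\Gamma$ be the group of diagonal matrices with entries $\pm1$ that fix $e_1$. It acts on $X$, commutes with $\sigma$, and preserves $\Psi$. We shall find $b_n$ critical points of $\Psi$ in different components of $Y^\Gamma$. The lemma then follows from the Smith inequality, applied to a sublevel set that contains all critical points and is therefore a deformation retract of $Y$.

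If $x\in X$ represents a point of $Y^\Gamma$, then $\gamma x=\chi(\gamma)x$ for a unique homomorphism $\chi:\Gamma\to\{1,\sigma\}$. This homomorphism is a locally constant function on $Y^\Gamma$. For $2\le j\le d$ let $\chi_j$ be the homomorphism with $\chi_j(\gamma)=\sigma$ if and only if $\gamma e_j=-e_j$.

Suppose that $\chi=\chi_j$. The vertices of $x$ are fixed by $\ker\chi_j$, so they lie on the unit circle in the plane of $e_1$ and $e_j$. The distinct points $x_0$ and $x_1$ are symmetric about the axis $e_1$. Hence exactly one of the representatives $x,\sigma x$ satisfies $\langle x_1,e_j\rangle>0$. For this representative, add up the counterclockwise angles from $x_i$ to $x_{i+1}$, each taken in $(0,2\pi)$. The sum is $2\pi r$, where the integer $r$ is again locally constant.

Every pair $(j,r)$ with $2\le j\le d$ and $1\le r\le n-1$ is realized by formula~(\ref{regular}) with $a=e_1$ and $b=e_j$. These regular polygons are critical points, and they lie in $(d-1)(n-1)$ different components. For even $n$ the polygon $(e_1,-e_1,\ldots,e_1,-e_1)$ has trivial $\chi$ and gives one more.
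\end{proof}

\begin{proof}[Proof of Theorem~\ref{chains}]
Let $Y_r^-\subset Y_r^+$ be the sublevel sets of $\Psi$ in $Y$ just below and just above $V_r/\sigma$. Morse--Bott theory and the Thom isomorphism identify $H^*(Y_r^+,Y_r^-)$ with $H^*(V_r/\sigma)$, shifted by the index of $V_r$. This identification commutes with multiplication by $w$.

The exact sequences of these pairs give $\dim H^*(Y)\le b_n$, with equality only if all connecting homomorphisms vanish. By Lemma~\ref{perfect} equality holds. So the map $H^*(Y_r^+,Y_r^-)\to H^*(Y_r^+)$ is injective, and the map $H^*(Y)\to H^*(Y_r^+)$ is surjective.

Let $r<n/2$ and $k=n-1-2r$. Send the classes $1$ and $v$ of~(\ref{basis}) to $H^*(Y_r^+)$ and extend them to $Y$. We obtain classes $\alpha_k$ and $\alpha_{k+1}$ of degrees $km$ and $(k+1)m+1$, whose products with $w^m$ are nonzero. This covers all indices except $k=0$ for even $n$. In that case take $\alpha_0=w$, since $w^{m+1}$ is nonzero on $V_{n/2}/\sigma$.
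\end{proof}

\section{The perimeter function}

We return to an arbitrary smooth convex body and keep the notation $\ell_i$, $u_i$, $\Psi$. The trajectories of length $n$ are the critical points of the perimeter $F=\sum\ell_i$ on $X$. In~\cite{ft02} the noncompactness of $X$ is handled by cutting off a neighborhood of the diagonals. We add a barrier to $F$ instead, which needs no assumption on the curvature.

\begin{lem}
\label{compact}
There is $\varepsilon>0$ such that for $0\le\lambda\le\varepsilon$ the function $F-\lambda\Psi$ has no critical points with $\min_i\ell_i\le\varepsilon$. Moreover, every edge of a periodic trajectory is transversal to $\partial T$ at both ends.
\end{lem}

\begin{proof}
Let $\pi_i$ be the orthogonal projection to the tangent hyperplane at $x_i$. The critical points of $F-\lambda\Psi$ are the solutions of
\begin{equation}
\label{crit}
\left(1+\frac{\lambda}{\ell_{i-1}}\right)\pi_i u_{i-1}=\left(1+\frac{\lambda}{\ell_i}\right)\pi_i u_i,\qquad i=1,\ldots,n.
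\end{equation}
Consider a sequence of solutions with $\lambda\ge0$ tending to $0$, along which all $x_i$ and $u_i$ converge to some $\bar x_i$ and $\bar u_i$.

If $\bar x_i=\bar x_{i+1}$, then $\bar u_i$ is tangent to $\partial T$ at this point. If $\bar x_i\neq\bar x_{i+1}$ and $\bar u_i$ is tangent at one of these points, then the edge lies in a support hyperplane, so it is tangent at the other point too. In either case we call the index $i$ \emph{flat}.

Suppose that $i-1$ is flat. Then the norm of the left side of~(\ref{crit}) has lower limit at least $1$. If $\bar x_i\neq\bar x_{i+1}$, then $\lambda/\ell_i\to0$, hence $|\pi_iu_i|\to1$ and $i$ is flat. If $\bar x_i=\bar x_{i+1}$, then $i$ is flat by definition. The directions of the two sides of~(\ref{crit}) thus tend to $\bar u_{i-1}$ and $\bar u_i$, so these vectors coincide. Going around the polygon, we find that all $\bar u_i$ are equal. This contradicts the identity $\sum\ell_iu_i=0$, and so there are no flat indices.

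If the first claim failed, we would get such a sequence with $\bar x_i=\bar x_{i+1}$ for some $i$, which is a flat index. The second claim follows by taking a constant sequence with $\lambda=0$.
\end{proof}

Put $\Psi_0=-n\log\varepsilon$, so that $\Psi\ge\Psi_0$ implies $\min\ell_i\le\varepsilon$. Choose a smooth function $\beta:\mathbb R\to\mathbb R$ that vanishes on $(-\infty,\Psi_0]$, satisfies $0\le\beta'\le\varepsilon$, and tends to $+\infty$ at $+\infty$. Define
$$
f=-F+\beta(\Psi).
$$
This function is $D_n$-invariant, proper and bounded from below. At every point $df=-(dF-\lambda\,d\Psi)$ with $\lambda=\beta'(\Psi)$. By Lemma~\ref{compact}, neither $f$ nor $F$ has critical points in $\{\Psi\ge\Psi_0\}$, and on the complement $f=-F$. So the critical points of $f$ are exactly the trajectories of length $n$, with the same nullities.

The following estimate is proved in~\cite{maz11} for positively curved boundaries. Given Lemma~\ref{compact}, the same argument works in general.

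\begin{lem}
\label{nullbound}
The nullity of any periodic trajectory is at most $2(d-1)$.
\end{lem}

\begin{proof}
For $n=2$ this is the dimension of $X$, so let $n\ge3$. The mixed second derivative of $\ell_i$ on tangent vectors $\xi$ at $x_i$ and $\eta$ at $x_{i+1}$ is $-\langle\xi^\perp,\eta^\perp\rangle/\ell_i$, where $\perp$ denotes the projection to $u_i^\perp$. This pairing is nondegenerate, because the edge is transversal at both ends.

If $(\xi_1,\ldots,\xi_n)$ lies in the kernel of the Hessian, then the $i$-th equation involves only $\xi_{i-1},\xi_i,\xi_{i+1}$ and can be solved for $\xi_{i+1}$. So an element of the kernel is determined by $\xi_1$ and $\xi_2$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{nullity}}

We may assume that $N(n)$ is finite. Then $f$ descends to a function on $Y$ satisfying the assumptions of Section~3. Since $X\to Y$ is a covering, a critical point has the same critical groups in $X$ and in $Y$.

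\begin{defn}
An interval of positive integers $[a,b]$ is a \emph{block} if there is $\alpha\in H^a(Y)$ with $\alpha w^{b-a}\neq0$.
\end{defn}

A subinterval of a block is a block. By Theorem~\ref{chains}, the interval $[km+1,km+m]$ is a block for every $0\le k\le n-2$. Since $\delta_{n-2}=1$, so is the interval
$$
J=[(n-2)m+1,\ (n-1)m+1],
$$
which has $m+1$ elements.

\begin{lem}
\label{count}
Let all trajectories of length $n$ have nullity at most $\nu$, where $\nu\ge2$. Let $I_1,\ldots,I_K$ be blocks such that any two integers from different blocks differ by more than $\nu-2$. Then $N(n)\ge1+|I_1|+\dots+|I_K|$.
\end{lem}

\begin{proof}
Let $[a,b]$ be one of the blocks and let $\alpha$ be its class. For each $q\in[a,b]$, Lemma~\ref{ls} gives a critical point $x(q)$ on the level $c(\alpha w^{q-a})$ with $C^q(x(q))\neq0$. These levels increase strictly with $q$. So the points of one block lie in different $D_n$-orbits.

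The points of one $D_n$-orbit have isomorphic critical groups. If $x(q)$ and $x(q')$ lay in one orbit for $q$ and $q'$ from different blocks, a single critical point would have $C^q\neq0$ and $C^{q'}\neq0$. This contradicts Lemma~\ref{window}.

Finally, a point where $f$ attains its minimum has no critical groups in positive degrees, so its orbit has not yet been counted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{nullbound} we can take $\nu=2m+2$. Put $K=\lceil(n-1)/3\rceil$, so that $n-2-3(K-1)\ge0$. Take the block $J$ and the $K-1$ blocks $[km+1,km+m]$ with
$$
k=n-2-3j,\qquad 1\le j\le K-1.
$$
Neighboring blocks are at distance $((k+3)m+1)-(km+m)=2m+1>\nu-2$. Lemma~\ref{count} gives
$$
N(n)\ge1+(m+1)+(K-1)m=Km+2.
$$

Let $n\equiv1\pmod6$. Then $K\ge2$, the lowest block has $k=2$, and $\delta_2=0$. By Theorem~\ref{chains} this block can be enlarged to $[2m,3m]$. Its distance to the other blocks does not change, so we gain one more trajectory.
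\end{proof}

\begin{proof}[Proof of Theorem~\ref{nullity}]
Take $J$ and the blocks $[km+1,km+d-\nu]$ for $0\le k\le n-3$, omitting the latter if $\nu=d$. Neighboring blocks are at distance $m+1-(d-\nu)=\nu-1$. By Lemma~\ref{count}, $N(n)\ge1+(m+1)+(n-2)(d-\nu)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ft-conj}]
Here $m\ge3$, so
$$
Km+2-(n+d-3)=m(K-1)-(n-3)\ge3K-n.
$$
The right side is nonnegative unless $n\equiv1\pmod3$. In that case it equals $-1$ and $n\equiv1\pmod6$, so the strict inequality of Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
Put $\Pi(t)=\sum_{n\le t}P(n)$ and suppose that $\Pi(t)\le Ct^2$ for all $t\ge t_0$. By Theorem~\ref{main},
$$
\frac{(d-2)t^2}{6}-O(t)\le\sum_{n\le t}N(n)=\sum_{j\le t}\Pi(t/j)\le\frac{\pi^2}{6}Ct^2+t\,\Pi(t_0).
$$
Letting $t\to\infty$, we get $C\ge(d-2)/\pi^2$.
\end{proof}

\section{Proof of Theorem~\ref{powers}}

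Let $n=p^s$, and let $g$ act on polygons by the cyclic shift. We may assume that there are finitely many $D_n$-orbits $O_1,\ldots,O_N$ of trajectories. Let $q_j>1$ be the least period of the points of $O_j$. We have to prove that $\sum_j1/\varphi(q_j)\ge s(d-2)$.

The stabilizer in $G=Z_n$ of any point of $O_j$ is generated by $g^{q_j}$. Hence there is a $G$-equivariant map from $O_j$ to the set of $q_j$-th roots of unity in $L^{n/q_j}$. Combining these maps with Lemma~\ref{join} for the function $f$ on $X$, we obtain a bounded equivariant map
$$
\psi:X\to U=\bigoplus_{j=1}^NL^{n/q_j}
$$
without zeros. Each coordinate of $\psi$ is a nonnegative multiple of a root of unity.

Let $R\subset\mathbb R^n$ be the representation given by $\sum t_i=0$. Then $W=R\otimes\mathbb R^{d-1}$ is the space of $n$-gons $y$ in $\mathbb R^{d-1}$ with barycenter at the origin. Fix a topological embedding $\kappa:\mathbb R^{d-1}\to\partial T$. For $y\in W$ put $l_i=|y_{i+1}-y_i|$ and
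$$
A(y)=\bigl(\min_i l_i\bigr)\,\psi(\kappa y_1,\ldots,\kappa y_n)\in U,\qquad B(y)=(l_i-l_{i+1})_{i=1}^n\in R,
$$
where $A(y)=0$ if some $l_i$ vanishes. Both maps are continuous and equivariant. They vanish simultaneously only at $y=0$: if $B(y)=0$ and $y\neq0$, then all $l_i$ are equal and positive, so $A(y)\neq0$.

Choose a complex number $\omega$ with $|\omega|=1$ that is not a root of unity. Put $R_{\mathbb C}=R\otimes\mathbb C$ and define
$$
\Theta:W\oplus W\to U\oplus R_{\mathbb C},\qquad \Theta(y,y')=\bigl(A(y)+\omega A(y'),\ B(y)+\sqrt{-1}\,B(y')\bigr).
$$
Suppose that $\Theta(y,y')=0$. Then $B(y)=B(y')=0$. By the choice of $\omega$, a coordinate of $A(y)+\omega A(y')$ vanishes only if both of its summands vanish. Hence $A(y)=A(y')=0$, and so $y=y'=0$.

Since $W\oplus W$ is the sum of $d-1$ copies of $R_{\mathbb C}$, normalizing $\Theta$ gives an equivariant map
$$
S\bigl(R_{\mathbb C}^{\oplus(d-1)}\bigr)\to S(U\oplus R_{\mathbb C}).
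$$
We have $e(R_{\mathbb C})=\prod_{h=1}^{n-1}(1-\zeta^h)=n$. By Lemma~\ref{bu}, $n^{d-1}$ divides $n\,e(U)$, so
$$
n^{d-2}\quad\text{divides}\quad\prod_{j=1}^N\bigl(1-\zeta^{n/q_j}\bigr)\quad\text{in }\mathbb Z[\zeta].
$$
Take the norms from $\mathbb Q(\zeta)$ to $\mathbb Q$. The norm of $n$ is $p^{s\varphi(n)}$, and the norm of $1-\zeta^{n/q_j}$ is $p^{\varphi(n)/\varphi(q_j)}$. Comparing the exponents of $p$ gives the required inequality.\qed

\section{Conclusion}

We have neither proved nor disproved the inequality in the Problem for arbitrary bodies and composite $n$. By Theorem~\ref{nullity}, a counterexample must have a trajectory of nullity at least $3$.

The loss in Theorem~\ref{main} arises as follows. The map $x\mapsto u_0$ sends $X$ equivariantly to the sphere $S^{d-1}$ with the antipodal action, so $w^d=0$ and no block has more than $d$ elements. At the same time, Lemma~\ref{window} allows one trajectory of high nullity to have critical groups in three consecutive blocks. Removing the factor $3$ seems to require information beyond the range of these degrees.

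Theorem~\ref{main} is weakest in low dimensions. For $d=3,4$ and large odd $n$, the rational cup-length on which Farber's bound for primes~\cite{far02} rests is larger than our estimate, although it does not grow with $d$. The conjecture of Farber and Tabachnikov remains open for $d=4$ and composite $n$.

\end{document}
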